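\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\ovr}{\overline{\varrho}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vU}{\bm{U}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\bap}{\boldsymbol{\varphi}_{\rm app}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Ds}{\mathbb{D}_x}
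\newcommand{\D}{\,{\rm d}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}

\title{\bf ON THE CRITICAL NUMBER\\ OF SMALL RIGID BALLS\\ IN A VISCOUS FLUID}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how many rigid balls of radius $r\to0$ an incompressible viscous fluid can carry without any effect on its limit motion. Collisions are allowed and the initial positions are arbitrary. For $N$ balls of bounded density we prove:

\noindent
$\bullet$ In three dimensions, the limit solves the Navier--Stokes system if $Nr/|\log r|\to0$. This is optimal: the conclusion can fail if the quotient tends to any given positive number.

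\noindent
$\bullet$ In two dimensions, it is enough that $Nr|\log r|^{1/4}\to0$. The conclusion can fail if $Nr$ tends to an arbitrarily small positive number.

\noindent
The previous bound in dimension $d$ was $N=o(r^{-d/5}|\log r|^{-4/5})$. The proof writes test functions as superpositions of flows along circles, which leads to a scalar problem in dimension $d-1$.
\end{abstract}

{\small\noindent{\bf 2020 Mathematics Subject Classification:} 35Q30, 35B27, 74F10, 76D05.}

\section{Introduction}

Let $B(r,\vh_n(t))$, $n=1,\dots,N$, be disjoint rigid balls with radius $r$, centres $\vh_n(t)$ and constant densities $\vr^n_S$, moving in a fluid in dimension $d=2,3$. Outside the balls, the velocity $\vu$ and the pressure $p$ obey
\begin{equation}\label{i1}
\Div\vu=0,\qquad \vr_F(\partial_t\vu+\vu\cdot\Grad\vu)+\Grad p=\Div\mathbb S+\vr_F\vg,\qquad \mathbb S=2\nu\Ds\vu .
\end{equation}
Here $\vr_F,\nu>0$ are constants, $\Ds\vu$ is the symmetric part of $\Grad\vu$, and $\vg$ is a given force. The fluid adheres to the balls. Each ball moves according to Newton's laws, driven by $\vg$ and by the stress $\mathbb S-p\mathbb I$ on its surface.

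\subsection{Dynamic homogenization}

We look for the largest growth of $N$, as $r\to0$, for which the limit velocity solves \eqref{i1} in the whole domain. For fixed holes, questions of this kind are decided by capacity, see Allaire \cite{All}. A free ball disturbs the flow much less than a fixed one, but free balls may also assemble into large rigid structures.

The case of one shrinking body was studied by Lacave and Takahashi \cite{LT}, He and Iftimie \cite{HI}, and Bravin and Ne\v casov\'a \cite{BN}, among others. Feireisl, Roy and Zarnescu \cite{FRZ} allowed collisions and a number of bodies of order $|\log r|$. The best result known to us is due to Bravin, Feireisl, Roy and Zarnescu \cite{BFRZ}. They group nearby balls into clusters and, for bounded densities, obtain the Navier--Stokes limit if
\begin{equation}\label{i2}
N r^{d/5}|\log r|^{4/5}\to0 .
\end{equation}
In \cite[Section 2.4]{BFRZ} they conjecture that the critical number for $d=3$ is of order $r^{-2}$, the number of balls needed to fill a surface. We obtain the following answers.

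\begin{itemize}
\item For $d=3$, the critical number is $|\log r|/r$. Below it, no arrangement of balls affects the limit. At this order, a lattice of chains of touching balls does. In particular, the threshold is well below $r^{-2}$ when contacts are admitted, as they are in \cite{BFRZ}.
\item For $d=2$, the critical number is $1/r$, up to a factor $|\log r|^{1/4}$ that we have not been able to remove.
\end{itemize}

The three-dimensional threshold has a simple meaning. A chain of unit length consists of about $1/r$ balls and has capacity of order $1/|\log r|$. Thus about $|\log r|$ chains are needed to exert a force of order one. For the homogenization of fixed slender bodies, see Hadr\'e and H\"ofer \cite{HH}.

As in \cite{FRZ,BFRZ}, the task is to approximate a smooth solenoidal field by fields that are rigid on the moving balls, with control of the time derivative. We take the notion of cluster from \cite{BFRZ}. From \cite{FRZ} we take the use of the dissipation to bound the speed of the balls, and the idea of making test functions constant, rather than zero, on small bodies. The new ingredient is a reduction to a scalar problem. A flow along coaxial circles is solenoidal whatever its profile, and it is rigid wherever the profile is constant. Averaging over all axes gains half a derivative, so it suffices to approximate the profile in $H^{1/2}(\R^{d-1})$. Decompositions of solenoidal fields into curves go back to Smirnov \cite{Smi}, and the gain is a version of the classical smoothing property of the X-ray transform, see Natterer \cite{Nat}. We prove the form that we need.

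\subsection{Organization of the paper}

Section \ref{m} contains the weak formulation and the two theorems. The reduction to a scalar problem is carried out in Section \ref{p}, and that problem is solved in Section \ref{C}. The test functions are assembled in Section \ref{A}. Convergence is proved in Section \ref{w}, and the counterexamples are built in Section \ref{T}.

\section{Main results}\label{m}

\subsection{Geometry of the physical space}

We work on a flat rectangular torus $\Td$. This includes the periodic slab with complete slip walls considered in \cite{BFRZ}: reflection in a wall produces a solution on a torus with twice as many balls, see \cite[Section 3]{BFRZ}. We write $H^s=W^{s,2}$, $\|\cdot\|_q$ for the $L^q$ norm in space, and $\la k\ra=(1+|k|^2)^{1/2}$. Constants implied by $\lesssim$ do not depend on $r$, $N$, or the motion of the balls.

\subsection{Weak solutions}

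We use the standard notion of weak solution, as in \cite{FRZ,BFRZ}. For its existence theory in the periodic setting, see \cite{BFRZ2}. Let $\cS(t)$ denote the union of the closed balls.

\begin{Definition}[\bf Weak solution]\label{D1}
We call $(\vr,\vu,(\vh_n)_{n=1}^N)$ a \emph{weak solution} in $(0,T)\times\Td$ with data $(\vr_0,\vu_0)$ if it has the following properties.
\begin{itemize}
\item {\bf Regularity.} The curves $\vh_n$ are Lipschitz, $\vu\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, and $\Div\vu=0$.
\item {\bf Compatibility.} The open balls $B(r,\vh_n(t))$ are disjoint. On the $n$-th ball, $\vr=\vr^n_S$ and $\vu=\vh_n'(t)+\mathbb Q_n(t)(x-\vh_n(t))$ with $\mathbb Q_n$ skew-symmetric. Elsewhere $\vr=\vr_F$.
\item {\bf Mass conservation.} We have $\partial_t\vr+\Div(\vr\vu)=0$ in distributions, and $\vr(0)=\vr_0$.
\item {\bf Balance of momentum.} The identity
\begin{equation}\label{m1}
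\int_0^T\!\!\int_{\Td}\big[\vr\vu\cdot\partial_t\bfphi+(\vr\vu\otimes\vu-\mathbb S):\Grad\bfphi+\vr\vg\cdot\bfphi\big]\dx\dt=-\int_{\Td}\vr_0\vu_0\cdot\bfphi(0)\dx
\end{equation}
holds for all solenoidal $\bfphi\in C^1_c([0,T)\times\Td;\R^d)$ such that $\Ds\bfphi(t)=0$ near $\cS(t)$ for all $t$.
\item {\bf Energy inequality.} For a.a.\ $\tau\in(0,T)$,
\begin{equation}\label{m2}
\frac12\int_{\Td}\vr|\vu|^2(\tau)\dx+\nu\int_0^\tau\|\Grad\vu\|_2^2\dt\le\frac12\int_{\Td}\vr_0|\vu_0|^2\dx+\int_0^\tau\!\!\int_{\Td}\vr\vg\cdot\vu\dx\dt .
\end{equation}
\end{itemize}
\end{Definition}

By a \emph{weak solution of the Navier--Stokes system} we mean a solenoidal field $\vu\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ that satisfies \eqref{m1}, with $\vr=\vr_0=\vr_F$, for all solenoidal test functions.

\subsection{Main results}

\begin{Theorem}[\bf Asymptotic limit]\label{T1}
Let $\vg\in L^\infty((0,T)\times\Td;\R^d)$. Let $(\vr_\ep,\vu_\ep,(\vh_{n,\ep})_n)$ be weak solutions with $N=N_\ep$ balls of radius $r=r_\ep\to0$ and densities $0<\vr^{n,\ep}_S\le\ovr$, where $\ovr=\ovr_\ep\ge\vr_F$. Suppose that
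\begin{equation}\label{m3}
\sqrt{\vr_{0,\ep}}\,\vu_{0,\ep}\to\sqrt{\vr_F}\,\vu_0\quad\mbox{weakly in }L^2(\Td;\R^d),
\end{equation}
and that one of the following conditions holds as $\ep\to0$:
\begin{align}
d&=3,& Nr/|\log r|&\to0,& \ovr N^{5/6}r&\to0;\tag{A}\\
d&=3,& Nr^{3/4}&\to0,& \ovr N^{5/6}r^2&\to0;\tag{B}\\
d&=2,& Nr|\log r|^{1/4}&\to0,& \ovr Nr^2|\log r|&\to0.\tag{C}
\end{align}
Then $\vr_\ep\to\vr_F$ in $C([0,T];L^{d/2})$ and, along a subsequence,
\begin{align*}
\vu_\ep&\to\vu\quad\mbox{weakly in }L^2(0,T;H^1)\mbox{ and strongly in }L^2((0,T)\times\Td),\\
\sqrt{\vr_\ep}\,\vu_\ep&\to\sqrt{\vr_F}\,\vu\quad\mbox{weakly-$*$ in }L^\infty(0,T;L^2),
\end{align*}
where $\vu$ is a weak solution of the Navier--Stokes system with initial velocity $\vu_0$.
\end{Theorem}

If $\ovr$ is bounded, the second requirement in each line follows from the first. Condition (B) is included because it admits heavier balls than (A). The hypotheses of \cite[Theorem 2.2]{BFRZ} imply \eqref{i2}, together with $\ovr N^{11/6}r^2\to0$ if $d=3$ and $\ovr Nr|\log r|\to0$ if $d=2$. Hence (B) and (C) cover the whole range of parameters of that theorem.

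\begin{Theorem}[\bf Optimality]\label{T2}
Let $\Td=(\R/2\pi\mathbb Z)^d$, $\vg=0$, and let all densities equal $1$. For every $\kappa\in(0,1]$ there is a sequence of weak solutions with $r\to0$ and
\[
Nr/|\log r|\to\kappa\quad\mbox{if }d=3,\qquad Nr\to\kappa\quad\mbox{if }d=2,
\]
with the following properties. The initial velocities converge strongly in $L^2$ to a smooth solenoidal field $\vu_0$. No subsequence of $\vu_\ep$ converges weakly in $L^2(0,T;H^1)$ to a weak solution of the Navier--Stokes system with initial velocity $\vu_0$.
\end{Theorem}

The examples are symmetric under $x_d\mapsto-x_d$, and no ball crosses the planes $x_d=0,\pi$, so they also fit the slab geometry. Their balls touch. We make no claim of optimality for initially separated balls, nor for the conditions on $\ovr$.

\begin{Remark}
For $d=2$ and bounded densities, the factor $|\log r|^{1/4}$ comes only from the bound \eqref{w2} on the speed of the balls. If $\max_n|\vh'_{n,\ep}|$ is bounded in $L^2(0,T)$, the same proof gives convergence as soon as $Nr\to0$. This is sharp, since the balls in Theorem \ref{T2} are at rest. We do not know whether $Nr\to0$ suffices in general.
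\end{Remark}

\begin{Remark}
The proof of Theorem \ref{T1} applies without change to homogeneous bodies of any shape, provided the $n$-th body has centroid $\vh_n$, lies in $B(r,\vh_n)$, and has volume at least a fixed multiple of $r^d$.
\end{Remark}

\section{Transformation to a scalar problem}\label{p}

If $d=3$, let $\Sigma$ be the unit sphere, and for $\omega\in\Sigma$ put
\[
\pi_\omega(\xi)=(R,z)=(|\omega\times\xi|,\ \omega\cdot\xi).
\]
If $d=2$, we regard $\R^2$ as the horizontal plane in $\R^3$ and take $\Sigma=\{e_3\}$ with unit mass. Then $\pi_\omega(\xi)=R=|\xi|$, and the variable $z$ is to be omitted everywhere. In both cases $\pi_\omega:\R^d\to\R^{d-1}$ is $1$-Lipschitz and $|\pi_\omega(\xi)|=|\xi|$.

Fix $R_0>0$ such that balls of radius $4R_0$ embed in $\Td$, and set
\[
\cY=\{y=(R,z):\ R_0/4\le R\le R_0/2,\ |z|\le R_0/2\}.
\]
For $c\in\Td$ and a Lipschitz function $W$ supported in $\cY$, consider the field
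\begin{equation}\label{p1}
x\mapsto\omega\times(x-c)\,W\big(\pi_\omega(x-c)\big),
\end{equation}
extended by zero outside $B(R_0,c)$. It is solenoidal, because the rotation $\omega\times(x-c)$ is solenoidal and preserves $\pi_\omega(x-c)$. It is a rigid motion on every ball on which the scalar factor is constant. For a bounded Borel function $F(c,\omega,y)$ that vanishes for $y\notin\cY$, we define the superposition
\[
\cT F(x)=\int_\Sigma\int_{\Td}\omega\times(x-c)\,F\big(c,\omega,\pi_\omega(x-c)\big)\D c\D\omega .
\]
Clearly $\|\cT F\|_\infty\lesssim\sup|F|$.

\begin{Lemma}[\bf Gain of half a derivative]\label{L1}
For $s=\frac12$ and $s=-\frac32$,
\[
\|\cT F\|^2_{H^{s+1/2}(\Td)}\lesssim\int_\Sigma\int_{\Td}\|F(c,\omega,\cdot)\|^2_{H^s(\R^{d-1})}\D c\D\omega .
\]
\end{Lemma}

\begin{proof}
Let $\vv$ be a trigonometric polynomial, and let $e_\vartheta$ run through the unit circle orthogonal to $\omega$. In cylindrical coordinates, $\int\cT F\cdot\vv\dx=\iiint F\,\cT^*\vv\D y\D c\D\omega$, where
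\[
\cT^*\vv(c,\omega,y)=\eta(y)R^2\int_0^{2\pi}\vv(c+z\omega+Re_\vartheta)\cdot(\omega\times e_\vartheta)\D\vartheta .
\]
Here $\eta\in C_c^\infty(\{R>0\})$ is a fixed function equal to $1$ on $\cY$. For $\vv=\va e^{ik\cdot x}$ and $q=|\omega\times k|$, we get
\[
\cT^*\vv=2\pi i\,(\va\cdot\mathbf n)\,e^{ik\cdot c}E_{k,\omega}(y),\qquad E_{k,\omega}(y)=\eta(y)R^2J_1(qR)\,e^{iz\,\omega\cdot k},
\]
where $\mathbf n$ is a unit vector depending on $k,\omega$ and $J_1$ is the Bessel function.

The functions $J_0$, $J_1=-J_0'$ and their derivatives are $O(\la t\ra^{-1/2})$ for $t\ge0$. Therefore
\begin{equation}\label{p2}
\|E_{k,\omega}\|_{H^\mu}\lesssim\la k\ra^\mu\la q\ra^{-1/2}
\end{equation}
for $\mu=0$ and $\mu=2$. It also holds for $\mu=-1$. This is clear if $|k|\le1$. Otherwise we integrate by parts once: in $z$ if $|\omega\cdot k|\ge|k|/2$, and in $R$, using $J_1(qR)=-q^{-1}\partial_R[J_0(qR)]$, if $q\ge|k|/2$. By interpolation, \eqref{p2} holds for $-1\le\mu\le2$.

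Next, $\int_\Sigma\la\omega\times k\ra^{-1}\D\omega\lesssim\la k\ra^{-1}$. For $d=3$ this follows from polar coordinates about $k$, and for $d=2$ we have $q=|k|$. Parseval's identity in the variable $c$ now gives
\[
\int_\Sigma\int_{\Td}\|\cT^*\vv\|^2_{H^\mu}\D c\D\omega\lesssim\sum_k\la k\ra^{2\mu-1}|\widehat{\vv}(k)|^2 .
\]
The lemma follows by duality, with $\mu=-s$.
\end{proof}

We fix a nonzero product $w(y)=w_1(R)w_2(z)$ of nonnegative smooth functions, supported in the interior of $\cY$.

\begin{Lemma}[\bf Representation of Fourier modes]\label{L2}
Let $k$ be a wave vector of the torus with $0<|k|\le1/R_0$, and let $\va\cdot k=0$. There is a bounded continuous function $\beta$ on $\Sigma$ such that
\[
\va e^{ik\cdot x}=\cT\big[\beta(\omega)e^{ik\cdot c}w(y)\big](x).
\]
\end{Lemma}

\begin{proof}
Put $\Psi(R,z)=\int_R^\infty\sigma\,w(\sigma,z)\D\sigma$ and $\Psi_\omega=\Psi\circ\pi_\omega$. Then $\Psi_\omega$ is smooth, nonnegative and supported in $B(R_0,0)$, and $\omega\times\xi\,w(\pi_\omega(\xi))=\nabla\Psi_\omega(\xi)\times\omega$. Hence the right-hand side equals
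\[
e^{ik\cdot x}\,ik\times\int_\Sigma\omega\,\beta(\omega)I(\omega)\D\omega,\qquad I(\omega)=\int_{\R^d}e^{-ik\cdot\xi}\Psi_\omega(\xi)\D\xi .
\]
We have ${\rm Re}\,I(\omega)\ge\cos(1)\int\Psi_\omega>0$. Write $\va=ik\times\mathbf b$, with $\mathbf b$ parallel to $e_3$ if $d=2$. Take $\beta(\omega)=3\,\mathbf b\cdot\omega/(4\pi I(\omega))$ if $d=3$, and $\beta=\mathbf b\cdot e_3/I$ if $d=2$.
\end{proof}

\section{Clusters and scalar approximation}\label{C}

In this section $w\in C_c^\infty(\R^m)$ is given, $m=1$ or $2$, and constants may depend on $w$. We are also given Lipschitz curves $y_1,\dots,y_N:[0,T]\to\R^m$ with
\[
|y_n'(t)|\le V(t),\qquad V\in L^\infty(0,T).
\]
No separation of the curves is assumed. A Lipschitz function $W$ on $[0,T]\times\R^m$ is called \emph{adapted} if $W(t,\cdot)$ is constant on each ball $B(2r,y_n(t))$. We seek an adapted $W$ such that $W-w$ is small in $H^{1/2}$ and $\partial_tW$ is small in $H^{-3/2}$.

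\subsection{Preliminary estimates}

If $\sigma_1,\dots,\sigma_K\in(0,1]$ and $\sigma_{j+1}=2\sigma_j$, then, uniformly in $K$,
\begin{equation}\label{C1}
\Big\|\sum_{j=1}^Kv_j\Big\|^2_{H^{1/2}}\lesssim\sum_{j=1}^K\big(\sigma_j^{-1}\|v_j\|_2^2+\sigma_j\|\nabla v_j\|_2^2\big).
\end{equation}
This is the Cauchy--Schwarz inequality for the Fourier transforms, combined with the bound $\sum_j(\sigma_j^{-1}+\sigma_j\la\xi\ra^2)^{-1}\lesssim\la\xi\ra^{-1}$. We often use it with $K=1$.

Divide $\R^m$ into a grid of cubes $Q$ of side $\delta\le1$. We call $\zeta\in L^2$ \emph{$\delta$-balanced} if $\int_Q\zeta\,p=0$ for every $Q$ and every affine function $p$. In that case Poincar\'e's inequality gives $\|\zeta\|_{H^{-2}}\lesssim\delta^2\|\zeta\|_2$, so by interpolation
\begin{equation}\label{C2}
\|\zeta\|_{H^{-3/2}}\lesssim\delta^{3/2}\|\zeta\|_2 .
\end{equation}
We denote by $b_Q$ the rescaled copy of a fixed nonzero smooth function $b\geq0$, supported in the cube concentric with $Q$ and of half its side.

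\begin{Lemma}[\bf Balancing]\label{L3}
Let $\sigma\le\delta\le1$. Let $\theta:\R^m\to[0,1]$ satisfy $|\nabla\theta|\le1/\sigma$, and let $|\zeta|\lesssim1$. Suppose that in each cube $Q$ on which $\zeta\not\equiv0$, the set $\{\theta\ne0\}\cup\{\zeta\ne0\}$ has measure at most $\gamma|Q|$. If $\gamma$ is small enough, there is a Lipschitz function $Z$ such that $\zeta+Z$ is $\delta$-balanced and
\[
|Z|+\sigma|\nabla Z|\lesssim\gamma,\qquad\|Z\|_2^2+\sigma^2\|\nabla Z\|_2^2\lesssim\gamma\|\zeta\|_1 .
\]
It vanishes on $\{\theta=1\}$ and on every cube where $\zeta\equiv0$.
\end{Lemma}

\begin{proof}
On a cube where $\zeta\not\equiv0$, we look for $Z=P_Qb_Q(1-\theta)$ with $P_Q$ affine. After rescaling, the matrix of the moment conditions differs by $O(\gamma)$ from the Gram matrix of the affine monomials with weight $b$. So there is a unique solution, and
\[
|Z|+\sigma|\nabla Z|\lesssim|Q|^{-1}\int_Q|\zeta|\lesssim\gamma\quad\mbox{on }Q.
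\]
Squaring and summing over $Q$ gives the $L^2$ bounds.
\end{proof}

\subsection{Points on a line}

\begin{Proposition}[\bf Approximation on the line]\label{P1}
Let $m=1$, and let $\lambda=Nr$ be small enough. There is an adapted $W$, supported within distance $O(\lambda)$ of ${\rm supp}\,w$, such that
\[
|W-w|\lesssim\lambda,\qquad|\partial_yW|\lesssim1,\qquad|\partial_tW|\lesssim V,\qquad\|\partial_tW\|_{H^{-3/2}}\lesssim\lambda^2V .
\]
\end{Proposition}

\begin{proof}
\step1 We collapse the intervals $I_n(t)=[y_n(t)-2r,y_n(t)+2r]$ by a running maximum, as in the rising sun lemma. Set
\[
\mu(t,y)=\sum_{n=1}^N\big|I_n(t)\cap(-\infty,y]\big|,\qquad\Phi(t,y)=\max_{y'\le y}\big(y'-\mu(t,y')\big).
\]
The function $y-\mu$ has slope at most $1$ and is nonincreasing on each $I_n$. Hence $\Phi$ is constant on each $I_n$, and
\[
y-4\lambda\le\Phi\le y,\qquad0\le\partial_y\Phi\le1,\qquad\int_\R(1-\partial_y\Phi)\D y\le4\lambda .
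\]
Let $t<t'$ and $\delta=\int_t^{t'}V$. Then $\mu(t,y-\delta)\le\mu(t',y)\le\mu(t,y+\delta)$, and so
\[
\Phi(t,y+\delta)-\delta\le\Phi(t',y)\le\Phi(t,y-\delta)+\delta .
\]
Thus $|\Phi(t',y)-\Phi(t,y)|\le\int_{y-\delta}^{y+\delta}(1-\partial_y\Phi(t,\cdot))$, which yields
\begin{equation}\label{C3}
\|\partial_t\Phi\|_\infty\lesssim V,\qquad\|\partial_t\Phi\|_2\lesssim\lambda^{1/2}V .
\end{equation}

\step2 Take the grid of side $\Lambda=C_0\lambda$, where $C_0\ge16$ is a large constant, and put
\[
W(t,y)=\widetilde w\big(t,\Phi(t,y)\big),\qquad\widetilde w(t,\cdot)=w+\sum_QP_Q(t)\,b_Q .
\]
Any such $W$ is constant on each $I_n$. We choose the affine functions $P_Q(t)$ so that $W-w$ is $\Lambda$-balanced. As $b_Q\circ\Phi$ is supported in $Q$, the conditions on different intervals $Q$ decouple. Each rescaled $2\times2$ system differs by $O(1/C_0)$ from the Gram matrix with weight $b$. For large $C_0$ it has a unique solution, which is Lipschitz in $t$ and satisfies
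\[
\sup_Q|P_Q|\lesssim\sup_Q|w\circ\Phi-w|\lesssim\lambda .
\]
This gives the claim on the support and the first two estimates, as well as $|\partial_y\widetilde w|\lesssim1$.

The time derivative
\[
\partial_tW=(\partial_y\widetilde w)\circ\Phi\ \partial_t\Phi+\sum_Q(\partial_tP_Q\,b_Q)\circ\Phi
\]
is $\Lambda$-balanced too. The same linear systems therefore give $\sup_Q|\partial_tP_Q|\lesssim|Q|^{-1}\int_Q|\partial_t\Phi|$. Consequently $\|\partial_tW\|_q\lesssim\|\partial_t\Phi\|_q$ for $q=2,\infty$. The last two estimates now follow from \eqref{C3} and \eqref{C2}.
\end{proof}

\subsection{Points in the plane}

In the plane we may have $Nr\gg1$, so a cluster need not be small. We make $W$ vanish on long clusters by a logarithmic cut-off, and make it constant on the others. Regions crowded with points are removed beforehand, on a slower time scale.

\begin{Proposition}[\bf Approximation in the plane]\label{P2}
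Let $m=2$, let $r$ be small enough, and let $N\le|\log r|/r$. There is an adapted $W$, supported within distance $r^{1/3}$ of ${\rm supp}\,w$, such that $|W|\lesssim1$ and
\[
\|W-w\|^2_{H^{1/2}}\lesssim\frac{Nr}{|\log r|}+r^{1/4},\qquad|\partial_tW|\lesssim\frac Vr,\qquad\|\partial_tW\|_{H^{-3/2}}\lesssim r^{51/100}\,V .
\]
\end{Proposition}

\begin{proof}
The curves are $1$-Lipschitz functions of the new time $\tau=\int_0^tV$, and we extend them by constants to all $\tau\in\R$. It suffices to construct $W$ as a piecewise affine function of $\tau$, satisfying the estimates with $V=1$. We use the parameters
\[
\alpha=\tfrac1{200},\quad K=\lceil\alpha\log_2(1/r)\rceil,\quad\ell=2^Kr,\quad L=r^{7/10},\quad\Lambda=r^{1/2-3\alpha},\quad M=r^{3\alpha}(L/\ell)^2 .
\]
Thus $\ell\approx r^{1-\alpha}$ and $r\ll\ell\ll L\ll\Lambda\ll r^{1/3}$. Also,
\begin{equation}\label{C4}
N\ell^2\lesssim r^{1-2\alpha}|\log r| .
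\end{equation}
Below, $Q$ denotes a closed square of the grid of side $L$, and $3Q$, $5Q$ are its concentric dilates.

\step1 \emph{Crowded squares.} For $i\in\mathbb Z$, call $Q$ \emph{$i$-crowded} if $y_n(iL)\in5Q$ for at least $M$ indices $n$. There are $O(N/M)$ such squares. Let $\theta^i:\R^2\to[0,1]$ equal $1$ on the corresponding squares $3Q$, vanish outside the corresponding squares $5Q$, and satisfy $|\nabla\theta^i|\le1/L$. By \eqref{C4},
\[
|\{\theta^i\ne0\}|\lesssim NL^2/M\lesssim A:=r^{1-5\alpha}|\log r|,\qquad A/\Lambda^2=r^\alpha|\log r|\to0 .
\]
Apply Lemma \ref{L3} with $\zeta=-\theta^iw$, $\theta=\theta^i$, $\sigma=L$ and $\delta=\Lambda$, and put $f^i=(1-\theta^i)w+Z$. Then $f^i=0$ on $3Q$ for every $i$-crowded $Q$. Moreover, $f^i-w$ is $\Lambda$-balanced, and
\[
|f^i|+L|\nabla f^i|\lesssim1,\qquad\|f^i-w\|_2^2+L^2\|\nabla(f^i-w)\|_2^2\lesssim A .
\]
Let $f(\tau)$ be the piecewise affine interpolant with $f(iL)=f^i$. It is supported within distance $O(\Lambda)$ of ${\rm supp}\,w$. By \eqref{C1} and \eqref{C2},
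\begin{equation}\label{C5}
\begin{aligned}
\|f-w\|^2_{H^{1/2}}&\lesssim A/L\lesssim r^{1/4},\\
\|\partial_\tau f\|_{H^{-3/2}}&\lesssim\Lambda^{3/2}A^{1/2}/L=r^{11/20-7\alpha}|\log r|^{1/2}\lesssim r^{51/100}.
\end{aligned}
\end{equation}
Each point moves by at most $L$ in time $L$. Therefore, for every $\tau$,
\begin{equation}\label{C6}
f(\tau)=0\mbox{ on }3Q\quad\mbox{whenever}\quad y_n(\tau)\in3Q\mbox{ for at least $M$ indices }n .
\end{equation}

\step2 \emph{Long clusters.} In Steps 2--4 the time $\tau$ is fixed and omitted. A \emph{cluster} is a connected component of $\bigcup_nB(4r,y_n)$. For $j=1,\dots,K$, let $r_j=2^jr$, and let $G_j$ be the union of the clusters of diameter greater than $2r_j$. Put
\[
\chi_j=\big(1-{\rm dist}(\cdot,G_j)/r_j\big)_+,\qquad\chi=\frac1K\sum_{j=1}^K\chi_j,\qquad f_1=(1-\chi)f ,
\]
with $\chi_j=0$ if $G_j$ is empty.

If $y\in G_j$, every circle about $y$ of radius less than $r_j$ meets the cluster of $y$. Each disc $B(4r,y_n)$ accounts for an interval of radii of length at most $8r$. Hence $y_n\in B(3r_j,y)$ for at least $r_j/(8r)$ indices $n$. It follows that a maximal $6r_j$-separated subset of $G_j$ has at most $8Nr/r_j$ elements, so that $|\{\chi_j\ne0\}|\lesssim Nr\,r_j$. Since $|\chi_jf|+r_j|\nabla(\chi_jf)|\lesssim1$, inequality \eqref{C1} with $\sigma_j=r_j$ gives
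\begin{equation}\label{C7}
\|f_1-f\|^2_{H^{1/2}}\lesssim K^{-2}\sum_{j=1}^KNr=\frac{Nr}K .
\end{equation}

\step3 \emph{Short clusters.} Let $\cC$ be a cluster of diameter $D$. If $D>2r_j$, then $\chi_j=1$ on $\cC$. Otherwise, the oscillation of $\chi_j$ on $\cC$ is at most $D/r_j$. Summing the geometric series, we get ${\rm osc}_\cC\,\chi\le4/K$. If $D>2\ell$, then $f_1=0$ on $\cC$. If $D\le2\ell$, then ${\rm osc}_\cC f\lesssim\ell/L\lesssim1/K$. In all cases,
\[
{\rm osc}_\cC\,f_1\lesssim\frac1K,\qquad|\nabla f_1|\lesssim\frac1{Kr}+\frac1L\lesssim\frac1{Kr}.
\]
Let $\theta(y)=\min\{1,(4-\min_n|y-y_n|/r)_+\}$. It equals $1$ on the discs $B(3r,y_n)$ and vanishes outside the clusters. Let $y_\cC$ be the point $y_n\in\cC$ of smallest index. Define
\[
f_2=f_1+\theta\,\big(f_1(y_\cC)-f_1\big)\quad\mbox{on each cluster }\cC,\qquad f_2=f_1\quad\mbox{elsewhere}.
\]
Then $f_2$ is Lipschitz, and it is constant on each $B(3r,y_n)$. The difference $f_2-f_1$ lives on a set of area $O(Nr^2)$, where $|f_2-f_1|+r|\nabla(f_2-f_1)|\lesssim1/K$. By \eqref{C1},
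\begin{equation}\label{C8}
\|f_2-f_1\|^2_{H^{1/2}}\lesssim Nr/K^2 .
\end{equation}

\step4 \emph{Balancing.} The function $\zeta=f_2-f$ is bounded. Both $\zeta$ and $\theta$ vanish at distance more than $3\ell$ from the points $y_n$, so $\|\zeta\|_1\lesssim N\ell^2$. In addition, $\zeta$ vanishes at distance more than $2\ell$ from $\{f\ne0\}$.

Suppose that $\zeta\not\equiv0$ on $Q$. By \eqref{C6}, fewer than $M$ of the points lie in $3Q$. Hence $\{\theta\ne0\}\cup\{\zeta\ne0\}$ meets $Q$ in a set of area $O(M\ell^2)=O(r^{3\alpha}L^2)$. We may thus apply Lemma \ref{L3} with $\sigma=r$, $\delta=L$ and $\gamma\approx r^{3\alpha}$. The resulting $Z$ vanishes on the discs $B(3r,y_n)$, and
\begin{equation}\label{C9}
\|Z\|^2_{H^{1/2}}\lesssim r^{3\alpha}N\ell^2/r\lesssim r^\alpha Nr\lesssim Nr/K .
\end{equation}
Set $f_3=f_2+Z$. This function is bounded and constant on each $B(3r,y_n)$. As $f_3-f$ is $L$-balanced, \eqref{C2} and \eqref{C4} give
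\begin{equation}\label{C10}
r^{-1}\|f_3-f\|_{H^{-3/2}}\lesssim r^{-1}L^{3/2}(N\ell^2)^{1/2}\lesssim r^{11/20-\alpha}|\log r|^{1/2}\lesssim r^{51/100}.
\end{equation}

\step5 \emph{Interpolation in time.} Let $W=f_3$ at the times $\tau\in r\mathbb Z$, and let $W$ be affine in $\tau$ between them. On each time step the points move by at most $r$. So both end values are constant on $B(2r,y_n(\tau))$, and $W$ is adapted. The bounds on the support, on $|W|$ and on $|\partial_\tau W|$ are immediate. The $H^{1/2}$ estimate follows from \eqref{C5} and \eqref{C7}--\eqref{C9}, because $K\approx|\log r|$. Finally, on each time step, $\partial_\tau W$ is a difference quotient of $f$ plus a difference quotient of $f_3-f$. These are bounded in $H^{-3/2}$ by \eqref{C5} and \eqref{C10}, respectively.
\end{proof}

Both constructions are explicit. For fixed $r$, $N$ and $V$, they depend in a Borel way on the curves $y_n$, and the Lipschitz constant of $W$ is bounded independently of the curves.

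\section{Approximate test functions}\label{A}

\begin{Proposition}[\bf Order of approximation]\label{P3}
Let $\bfphi=\va e^{ik\cdot x}$ be a Fourier mode on $\Td$ with $\va\cdot k=0$. Let $\vh_1,\dots,\vh_N$ be Lipschitz curves in $\Td$, let $V=\max_n|\vh_n'|$, and let $r$ be small. In each of the two cases below there is a Lipschitz solenoidal field $\bap$ on $[0,T]\times\Td$ such that
\[
|\bap|\lesssim1,\qquad\Ds\bap(t)=0\ \mbox{ on }B(2r,\vh_n(t)),\quad n=1,\dots,N,
\]
and such that the stated estimates hold, with constants depending on $\bfphi$.
\begin{itemize}
\item {\bf Case I:} $d=3$ and $N\le|\log r|/r$. Then
\[
\|\bap-\bfphi\|^2_{H^1}\lesssim\frac{Nr}{|\log r|}+r^{1/4},\quad\|\partial_t\bap\|_{H^{-1}}\lesssim r^{51/100}V,\quad\|\partial_t\bap\|_\infty\lesssim\frac Vr .
\]
\item {\bf Case II:} $d=2,3$ and $Nr$ is small. Then
\[
\|\bap-\bfphi\|^2_{H^1}\lesssim Nr,\quad\|\partial_t\bap\|_{H^{-1}}\lesssim(Nr)^2V,\quad\|\partial_t\bap\|_\infty\lesssim V .
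\]
\end{itemize}
\end{Proposition}

\begin{proof}
If $k=0$, take $\bap=\bfphi$. Otherwise choose $R_0\le1/|k|$, and let $w$ and $\beta$ be as in Lemma \ref{L2}. Multiply $\pi_\omega$ by a smooth cut-off that equals $1$ on $B(2R_0,0)$ and vanishes outside $B(3R_0,0)$. This gives maps $\widetilde\pi_\omega:\Td\to\R^{d-1}$ that are Lipschitz uniformly in $\omega$. For each $(c,\omega)$, the curves
\[
y_n(t)=\widetilde\pi_\omega(\vh_n(t)-c)
\]
have speed at most $CV(t)$. We choose a function $W_{c,\omega}$ adapted to these curves.

In Case I we use Proposition \ref{P2}. In Case II with $d=2$ we use Proposition \ref{P1}. In Case II with $d=3$ we apply Proposition \ref{P1} to $w_1$ and $w_2$, with the two coordinates of the curves $y_n$, and take $W_{c,\omega}=W_1(t,R)W_2(t,z)$.

For both dimensions in Case II, \eqref{C1} with $\sigma_1=Nr$ gives $\|W_{c,\omega}-w\|^2_{H^{1/2}}\lesssim Nr$. We also have $|\partial_tW_{c,\omega}|\lesssim V$ and $\|\partial_tW_{c,\omega}\|_{H^{-3/2}}\lesssim(Nr)^2V$. For $d=3$, the last bound uses
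\[
\|v_1(R)v_2(z)\|_{H^{-3/2}(\R^2)}\lesssim\|v_1\|_{H^{-3/2}(\R)}\|v_2\|_{L^2(\R)}
\]
and its counterpart with $R$ and $z$ exchanged.

In all cases $W_{c,\omega}$ is supported in $\cY$. Define
\[
\bap(t)=\cT\big[\beta(\omega)e^{ik\cdot c}\,W_{c,\omega}(t,y)\big].
\]
Suppose that $B(2r,\vh_n(t))$ meets $B(R_0,c)$. Then $y_n(t)=\pi_\omega(\vh_n(t)-c)$, and $\pi_\omega(\cdot-c)$ maps $B(2r,\vh_n(t))$ into $B(2r,y_n(t))$. Thus every field \eqref{p1} in the superposition is solenoidal and is rigid on $B(2r,\vh_n(t))$. The same is then true of $\bap$. The estimates follow from Lemma \ref{L1}, applied to $W_{c,\omega}-w$ with $s=\frac12$ and to $\partial_tW_{c,\omega}$ with $s=-\frac32$, and from the $L^\infty$ bound for $\cT$.
\end{proof}

For $\psi\in C^1_c[0,T)$, the real and imaginary parts of $\psi(t)\bap$ may be used in \eqref{m1}. To see this, extend $\bap$ constantly in time and mollify it in $(t,x)$. Since the curves $\vh_n$ are Lipschitz, the mollified fields are rigid on $B(3r/2,\vh_n(t))$ once the mollification parameter is small. They are solenoidal, they converge uniformly, and their first derivatives converge boundedly almost everywhere.

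\section{Convergence to a weak solution -- proof of Theorem \ref{T1}}\label{w}

\subsection{Uniform bounds}

Each of (A), (B), (C) implies $\ovr(Nr^d)^{2/d}\to0$. Therefore $\vr_\ep\to\vr_F$ in $C([0,T];L^{d/2})$, and both the volume and the total mass of the balls tend to zero.

By \eqref{m2}, \eqref{m3} and Gr\"onwall's lemma, $\sqrt{\vr_\ep}\vu_\ep$ is bounded in $L^\infty(0,T;L^2)$ and $\Grad\vu_\ep$ is bounded in $L^2(0,T;L^2)$. The fluid fills at least half of the torus, so Poincar\'e's inequality shows that
\[
a_\ep(t):=\|\vu_\ep(t)\|_{H^1}\quad\mbox{is bounded in }L^2(0,T).
\]
Let $\vv_\ep$ equal $\vu_\ep$ in the fluid and $0$ on the balls. It is bounded in $L^\infty(0,T;L^2)$ and in $L^2(0,T;L^6)$. By interpolation and H\"older's inequality,
\begin{equation}\label{w1}
\vv_\ep\mbox{ is bounded in }L^{8/3}(0,T;L^4),\qquad\vu_\ep-\vv_\ep\to0\mbox{ in }L^2(0,T;L^2).
\end{equation}

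\subsection{Bounds on the rigid velocities}

As in \cite{FRZ}, we use that $\vh'_{n,\ep}$ is the mean of $\vu_\ep$ over the $n$-th ball. For $d=3$ we apply the embedding $H^1\subset L^6$. For $d=2$ we apply $\|\vv\|_q\lesssim\sqrt q\,\|\vv\|_{H^1}$ with $q=|\log r|$. With $V_\ep=\max_n|\vh'_{n,\ep}|$, this gives
\begin{equation}\label{w2}
\begin{aligned}
V_\ep&\lesssim r^{-1/2}a_\ep,&\int_{\cS_\ep(t)}|\vu_\ep|\dx&\lesssim(Nr^3)^{5/6}a_\ep&&\mbox{if }d=3,\\
V_\ep&\lesssim|\log r|^{1/2}a_\ep,\quad&\int_{\cS_\ep(t)}|\vu_\ep|\dx&\lesssim Nr^2|\log r|^{1/2}a_\ep\quad&&\mbox{if }d=2 .
\end{aligned}
\end{equation}

\subsection{Convergence of time derivatives}

Fix a solenoidal Fourier mode $\bfphi$. Let $\bfphi_\ep=\bap$ be given by Proposition \ref{P3}, in Case I under (A) and in Case II under (B) or (C). The fields $\bfphi_\ep$ are uniformly bounded, and $\bfphi_\ep\to\bfphi$ in $L^\infty(0,T;H^1)$. Writing $\vr_\ep=\vr_F+(\vr_\ep-\vr_F)$, we find
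\[
\Big|\int_{\Td}\vr_\ep\vu_\ep\cdot\partial_t\bfphi_\ep\dx\Big|\lesssim a_\ep\|\partial_t\bfphi_\ep\|_{H^{-1}}+\ovr\,\|\partial_t\bfphi_\ep\|_\infty\int_{\cS_\ep(t)}|\vu_\ep|\dx .
\]
By \eqref{w2}, the right-hand side is at most $Ca_\ep^2$ times
\[
\begin{cases}
r^{1/100}+\ovr N^{5/6}r&\mbox{under (A)},\\
(Nr^{3/4})^2+\ovr N^{5/6}r^2&\mbox{under (B)},\\
(Nr|\log r|^{1/4})^2+\ovr Nr^2|\log r|&\mbox{under (C)}.
\end{cases}
\]
In each case we conclude that
\begin{equation}\label{w3}
\int_{\Td}\vr_\ep\vu_\ep\cdot\partial_t\bfphi_\ep\dx\to0\quad\mbox{in }L^1(0,T).
\end{equation}

\subsection{Strong convergence of velocities}

Set $m_\ep(t)=\int\vr_\ep\vu_\ep\cdot\bfphi_\ep\dx$, and test \eqref{m1} with $\psi(t)\bfphi_\ep$. The convective term vanishes on the balls, since $\Grad\bfphi_\ep$ is skew-symmetric there. Thus $m_\ep$ has an absolutely continuous representative, with
\begin{equation}\label{w4}
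m_\ep'=\int_{\Td}\vr_\ep\vu_\ep\cdot\partial_t\bfphi_\ep\dx+\int_{\Td}\big[(\vr_F\vv_\ep\otimes\vv_\ep-2\nu\Ds\vu_\ep):\Grad\bfphi_\ep+\vr_\ep\vg\cdot\bfphi_\ep\big]\dx
\end{equation}
and $m_\ep(0)=\int\vr_{0,\ep}\vu_{0,\ep}\cdot\bfphi_\ep(0)\dx$.

The total mass of the balls tends to zero and $\bfphi_\ep$ is bounded. Hence $\sqrt{\vr_\ep}\bfphi_\ep\to\sqrt{\vr_F}\bfphi$ in $L^2(\Td)$, uniformly in $t$. Together with \eqref{m3} and the energy bound, this gives
\begin{equation}\label{w5}
m_\ep(0)\to\vr_F\int_{\Td}\vu_0\cdot\bfphi\dx,\qquad m_\ep-\vr_F\int_{\Td}\vv_\ep\cdot\bfphi\dx\to0\quad\mbox{in }L^\infty(0,T).
\end{equation}
By \eqref{w1}, the second integral in \eqref{w4} is bounded in $L^{4/3}(0,T)$. In view of \eqref{w3}, the sequence $m_\ep$ is precompact in $C[0,T]$.

The mode $\bfphi$ was arbitrary and $\vu_\ep$ is solenoidal. So \eqref{w1} and \eqref{w5} show that every Fourier coefficient of $\vu_\ep$ is precompact in $L^2(0,T)$. The bound in $L^2(0,T;H^1)$ makes the high frequencies uniformly small. Therefore, along a subsequence, $\vu_\ep\to\vu$ strongly in $L^2((0,T)\times\Td)$ and weakly in $L^2(0,T;H^1)$. It follows that $\vv_\ep\to\vu$ strongly in $L^2((0,T)\times\Td)$, and that $\sqrt{\vr_\ep}\vu_\ep\to\sqrt{\vr_F}\vu$ weakly-$*$ in $L^\infty(0,T;L^2)$.

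We can now pass to the limit in \eqref{w4}. In the convective term, replacing $\bfphi_\ep$ by $\bfphi$ causes an error of at most $C\|\vv_\ep\|_4^2\|\bfphi_\ep-\bfphi\|_{H^1}$, which tends to zero in $L^1(0,T)$. Moreover, $\vv_\ep\otimes\vv_\ep\to\vu\otimes\vu$ in $L^1((0,T)\times\Td)$. The other terms converge by \eqref{w3}, \eqref{w5} and the convergences above. We obtain the weak form of the Navier--Stokes system for all test functions $\psi(t)\va e^{ik\cdot x}$ with $\va\cdot k=0$. The Fej\'er means in $x$ of a general solenoidal test function are finite sums of these, and they converge to it in $C^1$. This proves Theorem \ref{T1}. \qed

\section{Chains of balls -- proof of Theorem \ref{T2}}\label{T}

Let $\Gamma$ be the group generated by the reflections $x_i\mapsto-x_i$, $i=1,\dots,d$. We call a field \emph{symmetric} if $\vv(\mathbb Ox)=\mathbb O\vv(x)$ for all $\mathbb O\in\Gamma$. The Taylor--Green flow
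\[
\vU(t,x)=e^{-2\nu t}\big(\sin x_1\cos x_2,\ -\cos x_1\sin x_2,\ 0\big),
\]
with the last component omitted if $d=2$, is a smooth symmetric solution of the Navier--Stokes system. We take $\vu_0=\vU(0)$.

\step1 \emph{The balls.} If $d=2$, let $N\to\infty$ through even integers, and put $r=\kappa/N$. The centres are the points $(0,(2j+1)r)$ with $-N/2\le j<N/2$.

If $d=3$, let $n\to\infty$ through even integers, and choose odd integers $p$ with $n^{-2}\log p\to3\pi/\kappa$. Put $r=\pi/(np)$ and $\delta=2\pi/n$. In $\R/2\pi\mathbb Z$, consider
\[
X=r+2r\mathbb Z,\qquad X_0=\delta/2+\delta\mathbb Z\subset X .
\]
The centres are the points of $X^3$ with at least two coordinates in $X_0$. Then $N=3n^3p-2n^3$, and so
\begin{equation}\label{T3}
Nr/|\log r|\to\kappa,\qquad\delta^2\log(\delta/r)\lesssim1 .
\end{equation}
In both cases the open balls are disjoint, while the union $\cS_\ep$ of the closed balls is connected and invariant under $\Gamma$. Let $\mathcal V_\ep$ be the space of symmetric solenoidal fields in $H^1(\Td)$ that vanish on $\cS_\ep$.

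\step2 \emph{The initial data.} We find $\vu_{0,\ep}\in\mathcal V_\ep$ with $\vu_{0,\ep}\to\vu_0$ in $L^2$. For $d=2$, multiply the stream function $\sin x_1\sin x_2$ by an even cut-off in $x_1$ that vanishes for $|x_1|\le2r$, equals $1$ for $|x_1|\ge3r$, and has derivative $O(1/r)$. The resulting velocity is uniformly bounded and differs from $\vu_0$ only where $|x_1|\le3r$.

For $d=3$, write
\[
\vu_0=\tfrac12(1,-1,0)\sin(x_1+x_2)+\tfrac12(1,1,0)\sin(x_1-x_2).
\]
Multiply the two terms by smooth functions of $(x_1+x_2,x_3)$ and $(x_1-x_2,x_3)$, respectively, with values in $[0,1]$. This preserves solenoidality. The two factors can be chosen to vanish on $\cS_\ep$ and to equal $1$ outside a set of volume $O(Nr^2)=o(1)$. Finally, average over $\Gamma$.

\step3 \emph{Solutions with balls at rest.} The Galerkin method in $\mathcal V_\ep$ (see, e.g., \cite[Chapter III]{Tem}) gives a field $\vu_\ep\in L^\infty(0,T;L^2)\cap L^2(0,T;\mathcal V_\ep)$ with initial value $\vu_{0,\ep}$. It satisfies \eqref{m2}, and it satisfies \eqref{m1} for all test functions with values in $\mathcal V_\ep$. We claim that, with constant centres, it is a weak solution in the sense of Definition \ref{D1}.

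Let $\bfphi$ be a test function admitted in that definition. As $\vu_\ep$ and $\vu_{0,\ep}$ are symmetric, averaging $\bfphi$ over $\Gamma$ changes no term in \eqref{m1}. So we may assume that $\bfphi$ is symmetric. On each ball, $\Grad\bfphi(t)$ is a constant skew-symmetric matrix. Since $\bfphi$ is $C^1$ and $\cS_\ep$ is connected, this matrix is the same for all balls. By symmetry it commutes with $\Gamma$, so it is diagonal, and hence zero. Thus $\bfphi(t)$ is constant on $\cS_\ep$. This constant vector is fixed by $\Gamma$, so it is zero as well. Therefore $\bfphi(t)\in\mathcal V_\ep$, which proves the claim.

\step4 \emph{A Navier--Stokes limit would be a strong limit.} Suppose that a subsequence converges weakly in $L^2(0,T;H^1)$ to a weak solution $\vu$ of the Navier--Stokes system with initial velocity $\vu_0$. By lower semicontinuity, $\vu$ satisfies the energy inequality for a.a.\ $\tau$. A weak solution with this property coincides with any smooth solution having the same data \cite{Ser}. Hence $\vu=\vU$.

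Integrating \eqref{m2} in $\tau$, we get
\[
\int_0^T\Big(\tfrac12\|\vu_\ep\|_2^2+\nu(T-t)\|\Grad\vu_\ep\|_2^2\Big)\dt\le\tfrac T2\|\vu_{0,\ep}\|_2^2 .
\]
The corresponding relation for $\vU$ is an equality, and $\|\vu_{0,\ep}\|_2\to\|\vu_0\|_2$. The weak convergence is therefore strong in the Hilbert norm on the left. In particular,
\begin{equation}\label{T4}
\vv_\ep:=\vU-\vu_\ep\to0\quad\mbox{in }L^2(0,T/2;H^1),\qquad\mbox{while}\quad\vv_\ep=\vU\mbox{ on }\cS_\ep .
\end{equation}

\step5 \emph{Contradiction.} If $d=2$, the trace inequality on the lines $x_1={\rm const}$, $|x_1|\le r$, gives
\[
r^{-1}\int_{\cS_\ep}|\vU|^2\dx\lesssim\|\vv_\ep\|^2_{H^1}.
\]
The left-hand side tends to $\frac\pi2e^{-4\nu t}\int_{-\kappa}^\kappa\sin^2x_2\D x_2>0$, uniformly in $t$. This contradicts \eqref{T4}.

If $d=3$, fix a height $x_3$ within distance $r/2$ of $X$. Half of all heights have this property. The horizontal section of $\cS_\ep$ at that height contains the $n^2$ discs $D$ of radius $r/2$ centred at the points of $X_0^2$. The concentric squares $Q_D$ of side $\delta$ tile $\mathbb T^2$. Denote mean values by subscripts. Poincar\'e's inequality on dyadic annuli and the Cauchy--Schwarz inequality give
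\[
|\vv_D-\vv_{Q_D}|^2\lesssim\log(\delta/r)\int_{Q_D}|\nabla\vv|^2\qquad\mbox{for }\vv\in H^1(Q_D).
\]
We apply this to $\vv_\ep$, sum over the discs, and use \eqref{T3}:
\[
\delta^2\sum_D|\vU_D|^2\lesssim\|\vv_\ep(t,\cdot,x_3)\|^2_{H^1(\mathbb T^2)} .
\]
The left-hand side does not depend on $x_3$, and it converges uniformly in $t$ to $\|\vU(t)\|^2_{L^2(\mathbb T^2)}>0$. Integration over these heights and over $t\in(0,T/2)$ again contradicts \eqref{T4}. This proves Theorem \ref{T2}. \qed

\end{document}
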